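# Exact simulation of Lévy-driven stochastic differential equations in finite expected time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the discretization bias for Lévy-driven SDEs can be removed completely at finite expected cost. If the Brownian part is uniformly elliptic and the coefficients are bounded and Hölder, this holds for every Lévy measure. The cost is polynomial in the dimension whenever the Blumenthal–Getoor index is below 2. For smooth coefficients, ellipticity can be replaced by smoothness of the law. This gives exact samplers for diffusions under Hörmander's condition and for pure-jump equations with stable-like noise of any index in (0,2). Conversely, exact simulation from coefficient queries requires the law to have a density.

## 1. Introduction and results

Consider the equation

$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t+h(t,X_{t-})\,dZ_t,\qquad X_0=x_0\in\mathbb R^d. \tag{1}$$

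Here $W$ is an $m$-dimensional Brownian motion and $Z$ is an independent $m$-dimensional pure-jump Lévy process with Lévy measure $\nu$. Jumps of size at most 1 are compensated. We write $a=\sigma\sigma^\top$.

### Previous results

When $\nu$ is infinite, the general methods for (1) are approximate. Kohatsu-Higa, Ortiz-Latorre and Tankov [KOT] optimize over compound Poisson approximations. For smooth data and a Lévy measure that is regularly varying with index $\alpha$, they obtain weak error $O(\Lambda^{1-n/\alpha}+\Lambda^{-k})$ at cost $\Lambda$, up to a slowly varying factor. Here $n$ and $k$ are the orders of the jump and diffusion schemes. See [BM, YK] for later work.

Exact samplers are known for scalar diffusions [BR], for scalar jump diffusions of finite activity [GS, PJR], and for special models such as certain Ornstein–Uhlenbeck processes. Blanchet and Zhang [BZ] treated multivariate elliptic diffusions, with infinite expected cost.

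The strongest general result I know is due to Blanchet, Jin and Liu [BJL]. They obtain finite expected cost for uniformly elliptic diffusions **without jumps** and with $C_b^1$ coefficients. Their sampler is exponential in the dimension: its rejection constant contains the factor $(4/3)^{d/2}$.

### The computational model

As in [BJL], real arithmetic, comparisons, elementary functions, and uniform or Gaussian draws have unit cost. An algorithm knows $x_0$ and the constants defining a class of equations. It learns about the equation only through unit-cost queries for:

- the value of $b$, $\sigma$ or $h$ at a point;
- a draw from the normalization of $1_{|z|>r}\,\nu(dz)$ or of $|z|^21_{|z|\le r}\,\nu(dz)$;
- an absolutely convergent truncated moment $\int_{r<|z|\le r'}z^\beta\,\nu(dz)$.

The schemes of [KOT] likewise use jump samples and truncated moments. We do not assume that increments of $Z$ can be sampled.

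### New results

Matrix norms are operator norms. Put $\psi(r)=\int(|z|^2\wedge r^2)\,\nu(dz)$. For every Lévy measure, $\psi(r)\to0$ as $r\to0$.

**Theorem 1 (arbitrary Lévy measure).** *Let $\gamma\in(0,1]$ and $M\ge1$. Suppose that $b$ is Borel, $|b|\le M$, $\|h\|\le M$, $M^{-1}I\preceq a\preceq MI$, $\psi(1)\le M$, and*
$$\|a(t,x)-a(s,y)\|+\|h(t,x)-h(s,y)\|\le M\big(|t-s|^{1/2}+|x-y|\big)^\gamma .$$
*There are a constant $c=c(\gamma)$, an absolute constant $C$, and an algorithm with the following property. Given $r>0$ with $r+\psi(r)\le(2dM)^{-c}$ and times $0<t_1<\dots<t_\ell=T$, it samples $(X_{t_1},\dots,X_{t_\ell})$ exactly, with expected cost at most*
$$C(d+m)^3\,(\ell+T/r^2).$$
*The cost has a finite exponential moment.*

If $\int(1\wedge|z|^\beta)\,\nu(dz)\le M$ for a fixed $\beta<2$, then $\psi(r)\le Mr^{2-\beta}$ for $r\le1$. The expected cost is then at most $\mathrm{poly}(d,m,M)\,(\ell+T)$. Even for $\nu=0$, this improves the diffusion sampler of [BJL] from exponential to polynomial in $d$, under weaker regularity.

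The next theorem needs no ellipticity and allows linear growth. Let $\mathcal S(K,M)$ be the class of equations on $[0,1]$ satisfying the following two conditions.

- **(S1)** $|x_0|\le M$ and $\int(|z|^2+|z|^K)\,\nu(dz)\le M$. Each $F\in\{b,\sigma,h\}$ is $C^K$. For $j+|\beta|\le K$, the derivative $\partial_t^j\partial_x^\beta F$ is bounded by $M$ if $\beta\ne0$, and by $M(1+|x|)$ if $\beta=0$.
- **(S2)** $|\mathbb E e^{i\xi\cdot X_1}|\le M(1+|\xi|)^{-K}$ for all $\xi$.

**Theorem 2 (a smooth law suffices).** *For all $d,m,q\ge1$ there is $K$ such that, for every $M$, a single algorithm samples $X_1$ exactly for all equations in $\mathcal S(K,M)$, with $\mathbb E[\mathrm{cost}^q]$ bounded over the class.*

**Hörmander diffusions.** Let $\nu=0$. Let $b,\sigma$ be autonomous and smooth, with bounded derivatives of all positive orders, and assume the parabolic Hörmander condition at $x_0$. Then $X_1$ has a Schwartz density [Nu, §§2.1, 2.3]. For every $K$, the equation therefore lies in some $\mathcal S(K,M)$, and Theorem 2 applies. Examples include kinetic Langevin equations and Brownian motion with its Lévy areas in any dimension.

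For pure-jump equations we can also drop all moment assumptions. Put $V(\rho)=\int_{|z|\le\rho}|z|^2\nu(dz)$ and consider the following condition.

- **(P)** $M^{-1}\le V(1)\le\psi(1)\le M$, and for all $\theta,\rho\in(0,1]$,
$$\int_{|z|\le\rho}zz^\top\nu(dz)\succeq M^{-1}V(\rho)I,\qquad V(\theta\rho)\ge M^{-1}\theta^{2-\alpha}V(\rho).$$

For suitable $\alpha$ and $M$, (P) holds for every nondegenerate stable process, including one-sided and cylindrical ones. It holds for NIG processes and for CGMY processes of positive index. By Karamata's theorem and Potter's bounds, it also holds under the regular variation assumption of [KOT].

**Theorem 3 (pure-jump equations).** *For all $d,m,q\ge1$ and $\alpha\in(0,2)$ there is $K$ such that the following holds for every $M$. A single algorithm samples $X_1$ exactly whenever $\sigma=0$, $b$ and $h$ are autonomous with $C_b^K$ norms at most $M$, $hh^\top\succeq M^{-1}I$, and (P) holds. Moreover, $\mathbb E[\mathrm{cost}^q]$ is bounded over this class.*

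Some nondegeneracy is unavoidable.

**Theorem 4 (a density is necessary).** *Fix an equation satisfying (S1) for every $K$, with $M$ depending on $K$. Suppose that one algorithm halts almost surely and samples $X_1$ exactly for each drift $b(t,x)+\varphi(t)$, where $\varphi$ ranges over a $C^\infty$-neighbourhood of $0$. Then $X_1$ has a density.*

For autonomous analytic diffusions, failure of Hörmander's condition at $x_0$ confines $X_1$ to a null set, by Nagano's theorem [Na]. In that setting, Hörmander's condition cannot be dropped.

To my knowledge, these are the first exact samplers for general nonlinear SDEs with infinite jump activity, and the first with finite expected cost for general hypoelliptic diffusions. They are complexity results: the constants are far too large for direct practical use. Theorems 2 and 3 make no claim of polynomial dependence on $d$.

### Methods and credit

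Theorem 1 uses a randomized parametrix expansion [BK]. Combining a nonnegative near-diagonal estimator with a subcritical halving recursion is also the strategy of [BJL]. There are three further ingredients.

1. We keep only jumps smaller than a multiple of $\sqrt{\text{time remaining}}$. The number of small jumps excluded has finite mean precisely because $\int_{|z|\le1}|z|^2\nu(dz)<\infty$. Time-dependent truncations are used for approximate simulation in [KP].
2. We put a scale-dependent Asmussen–Rosiński correction [AR] into the frozen kernel. This makes the parametrix error integrable for every $\nu$.
3. We sample tails by exponential tilting and compare Gaussians whose covariances are nearly equal. This gives the polynomial cost.

Theorem 2 combines the series method of rejection sampling [De, §IV.5] with a least-squares solution of the Kolmogorov equation. Theorem 3 reduces to Theorem 2 by rescaling, using a quantitative form of Picard's smoothness theorem [Pi] that we prove.

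Notation introduced below is local to each section.

## 2. Proof of Theorem 1

Weak existence is standard: use tightness when $b=0$, and then Girsanov's theorem. Uniqueness in law will follow from Lemma 2.

### 2.1 Parameters

Replacing $X$ by $X/M$ and then $M$ by $M^3$, we may assume
$$|b|\le1,\qquad \|h\|\le1,\qquad M^{-1}I\preceq a\preceq I.$$
Set
$$R=3\log(128d),\quad N=\lceil100MdR^2\rceil,\quad \epsilon=1/N,\quad\vartheta=1+\epsilon,$$
$$\rho=\tfrac13\epsilon^{3/\gamma},\quad\tau_*=\Big(\frac{\rho}{4N}\Big)^4,\quad \eta=\psi(r),\quad \delta=\frac{2r^2}{\epsilon^2},\quad B=1+\frac{\sqrt{M\eta}}r .$$

Let $\nu_r$ be the restriction of $\nu$ to $|z|\le r$, and let $b_r=b-h\int_{r<|z|\le1}z\,\nu(dz)$. Then $\int|z|^2d\nu_r\le\eta$ and $\nu(|z|>r)\le\eta/r^2$. Cauchy–Schwarz gives $|b_r|\le B$.

Let $C_0\ge1$ be the absolute constant of Lemma 1 below. If $c(\gamma)$ is large enough, the hypothesis on $r$ implies
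$$\delta\le\tau_*/3,\qquad C_0N^5\Big(\frac2\gamma\delta^{\gamma/2}+2B\sqrt\delta+\frac{4\eta}{\epsilon^2}\Big)\le10^{-9}. \tag{2}$$
In particular, $\sqrt\delta\le\rho/N$ and $M\eta\le\epsilon$. The choice of $\rho$ gives
$$|t-s|^{1/2}+|y-x|\le3\rho\quad\Longrightarrow\quad \vartheta^{-1}a(t,y)\preceq a(s,x)\preceq\vartheta\, a(t,y). \tag{3}$$

### 2.2 Gaussian inequalities

Let $g_\Gamma$ be the $\mathcal N(0,\Gamma)$ density, and put
$$f_v=(4M)^{d/2}e^{-\rho^2/(8v)}g_{4vI}.$$
If $(v/M)I\preceq\Gamma\preceq2vI$, then the following hold, with $C$ absolute.

- **(G1)** $g_\Gamma\le2g_{\Gamma'}$ if $\Gamma\preceq\Gamma'\preceq\vartheta^5\Gamma$.
- **(G2)** $g_\Gamma(w-\zeta)\le2g_{\vartheta\Gamma}(w)$ if $|\zeta|\le\epsilon\sqrt v$.
- **(G3)** $(1+|w|/\sqrt v)\,\|\nabla^jg_\Gamma(w)\|\le CN^4v^{-j/2}g_{\vartheta\Gamma}(w)$ for $j\le3$.
- **(G4)** $g_\Gamma(w)\le f_v(w)$ if $|w|\ge\rho$. Also $\sup f_v\le(v/\tau_*)^N$ for all $v>0$, and $\int f_v\le1$ for $v\le\tau_*$.

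For (G1), compare determinants. For (G2), work in the norm $|\Gamma^{-1/2}\cdot|$. There $|\zeta|^2\le\epsilon$, so $|w|^2/\vartheta\le|w-\zeta|^2+1$.

For (G3), put $y=|\Gamma^{-1/2}w|$. The left side is at most $C(M/v)^{j/2}(1+y)^4g_\Gamma(w)$, and $g_\Gamma(w)\le2e^{-\epsilon y^2/4}g_{\vartheta\Gamma}(w)$.

For (G4), use $g_\Gamma(w)\le(M/2\pi v)^{d/2}e^{-|w|^2/(4v)}$. The bound on $\sup f_v$ follows from $e^{-x}\le(j/x)^j$ with $j=N+d/2$. The bound on $\int f_v$ follows from $\rho^2/(8\tau_*)\ge2N^2$.

### 2.3 Deadlines and the parametrix

The *equation with deadline $D$* is (1) with every jump $(u,z)$ of $Z$ satisfying $|z|>r\wedge\epsilon\sqrt{D-u}$ deleted. The compensator is unchanged. The deleted jumps of size at most $r$ have total intensity at most
$$\mu_*:=\epsilon^{-2}\int|z|^2\,d\nu_r\le10^{-9}.$$
The generator at time $s<D$ is
$$L_sF(x)=\tfrac12a:\nabla^2F+b_r\cdot\nabla F+\int\big[F(x+\zeta)-F(x)-hz\cdot\nabla F\big]\nu_r(dz),$$
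where
$$\zeta=h(s,x)z\,1\{|z|\le\epsilon\sqrt{D-s}\}.$$
Throughout, $D-s\le\delta$.

We use *interlacing* in its usual form. Conditioning on the jumps in a set of finite intensity leaves the law of the remaining noise unchanged. Between those jumps, $X$ therefore solves the equation with that set deleted.

Put $\Sigma(v)=\int_{|z|\le\epsilon\sqrt v}zz^\top\nu_r(dz)$. For $s<u\le D$, let $v=u-s$. Write $a,h$ for values at $(s,x)$ and $a',h'$ for values at $(u,x')$. Define
$$\Xi=va'+h'\Big(\int_0^v\Sigma(w)\,dw\Big)h'^\top,\qquad \bar p(s,x;u,x')=G(x)=g_\Xi(x'-x).$$
Then $va'\preceq\Xi\preceq\vartheta va'$. The inner integral equals $\int zz^\top(v-|z|^2/\epsilon^2)_+\,d\nu_r$, so it is available from $O(m^3)$ moment queries.

Let $\mathfrak m$ be $\nu_r$ plus a unit atom at $0$. Direct differentiation gives
$$H:=(\partial_s+L_s)\bar p=\int H_z\,\mathfrak m(dz),$$
where
$$H_0=\tfrac12\big[a-a'+h\Sigma(v)h^\top-h'\Sigma(v)h'^\top\big]:\nabla^2G+b_r\cdot\nabla G$$
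and, for $z\ne0$,
$$H_z=G(x+\zeta)-G(x)-hz\cdot\nabla G-\tfrac12\,1\{|z|\le\epsilon\sqrt v\}\,(hz)^{\otimes2}:\nabla^2G .$$

With $\chi=|z|/(\epsilon\sqrt v)$, define
$$k(v,0)=C_0N^5\big(v^{\gamma/2-1}+Bv^{-1/2}\big)1_{v\le\delta},\qquad k(v,z)=C_0N^5\min(\chi,\chi^3)\quad(z\neq0).$$
Since $\int_0^\infty\min(\chi,\chi^3)\,dv=4|z|^2/\epsilon^2$, (2) gives
$$\kappa:=\iint k(v,z)\,dv\,\mathfrak m(dz)\le10^{-9}.$$

The probability measure $\kappa^{-1}k\,dv\,\mathfrak m(dz)$ is easy to sample. On $z=0$, it is a mixture of two power laws. On $z\ne0$, draw $z$ proportionally to $|z|^2\nu_r(dz)$ and set $v=(|z|/\epsilon)^2U^{\pm2}$, with $U$ uniform and a fair sign.

Finally, define the envelope
$$q(x')=\varphi(x'-x)+\varphi(x'-x-\zeta),\qquad\varphi=g_{\vartheta^4va(s,x)}+f_v .$$
By (G4), $\int q\le4$.

**Lemma 1.** *For a suitable absolute constant $C_0$, we have $|H_z|\le k(v,z)\,q(x')$. With $z=0$, we also have $\bar p\le2q(x')$.*

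*Proof.* We first show that
$$|H_z|\le\tfrac12k(v,z)\big[g_{\vartheta^2\Xi}(x'-x)+g_{\vartheta^2\Xi}(x'-x-\zeta)\big].$$

For $z=0$, the bracketed matrix in $H_0$ has norm at most $3Mv^{\gamma/2}(1+|x'-x|/\sqrt v)$. Apply (G3) and (G1). The trace costs a factor $d$, and $dM\le N$.

For $0<\chi\le1$, we have $\zeta=hz$, and $H_z$ is a third-order Taylor remainder. Apply (G3) and then (G2).

For $\chi>1$, bound the three terms separately using (G1) and (G3).

Next let $w$ be either $x'-x$ or $x'-x-\zeta$. We claim that $g_{\vartheta^2\Xi}(w)\le2\varphi(w)$. If $|w|\ge\rho$, this follows from (G4). Otherwise (3) applies, because $|\zeta|\le\epsilon\sqrt\delta$. It gives $\vartheta^2\Xi\preceq\vartheta^4va\preceq\vartheta^5\Xi$, and the claim follows from (G1).

This proves the first assertion. The second follows from the claim and $g_\Xi\le2g_{\vartheta^2\Xi}$. ∎

Write $\otimes$ for space-time convolution.

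**Lemma 2.** *For any solution with deadline $D$ started at $(s,x)$, and any $t\in(s,D]$, the variable $X_t$ has density*
$$p=\sum_{n\ge0}p_n,\qquad p_n(y)=(\bar p\otimes H^{\otimes n})(s,x;t,y).$$

*Proof.* Let $\pi_u$ be the law of $X_u$. Apply Itô's formula to $\bar p(u,X_u;t,y)$ on $[s,t-\theta]$. Take expectations and integrate against $F(y)\,dy$, where $F\in C_c$.

As $\theta\downarrow0$, the integral $\int\bar p(t-\theta,x';t,y)F(y)\,dy$ converges to $F(x')$ uniformly in $x'$. This follows by substituting $y=x'+\sqrt\theta\,w$. Lemma 1 justifies passing to the limit in the other term, so
$$\pi_t(dy)=\Big[\bar p(s,x;t,y)+\int_s^t\!\!\int\pi_u(dx')\,H(u,x';t,y)\,du\Big]dy .$$
By Lemma 1, the integral operator has norm at most $4\kappa<1$ for the supremum over time of the total variation norm. Iterating proves the lemma. ∎

As in [BP], this gives uniqueness of the one-time marginals. Uniqueness in law and the Markov property follow [EK, Theorem 4.4.2]. Denote the transition kernels by $P^D_{s,t}$.

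### 2.4 A nonnegative density estimator

**Lemma 3.** *Let $D=t$, $\Delta=t-s\le\delta$, and $|y-x|_\infty\le R\sqrt\Delta$. One can generate $\hat p$ such that*
$$\mathbb E\hat p=p(y),\qquad 0\le\hat p\le2g_{\Delta a(s,x)}(y-x).$$
*The cost is $O(n(d+m)^3)$, where $\mathbb P(n=j)=2^{-j}$ for $j\ge1$.*

*Proof.* Put $A=a(t,y)$ and
$$\Psi_\tau(x')=g_{\tau A}(y-x')+(\tau/\tau_*)^N.$$
Interpret $\Psi_0$ as the unit mass at $y$.

**Step 1: propagation.** Consider the envelope $q$ of any step from $(s',x')$ to time $u=s'+v\le t$, with $s'\ge s$. We claim that, for every $\tau\ge t-u$,
$$\int q\,\Psi_\tau\le8\,\Psi_{\tau'}(x'),\qquad\tau'=\vartheta^6(v+\tau). \tag{4}$$

The constant part of $\Psi_\tau$ contributes at most $4(\tau'/\tau_*)^N$. By (G4), the two $f_v$ terms, integrated against the Gaussian part, contribute at most $2(\tau'/\tau_*)^N$.

Two terms remain. They are $g_\Gamma(y-x'-\zeta')$ for $\zeta'=0$ and $\zeta'=\zeta$, where $\Gamma=\vartheta^4va(s',x')+\tau A$. If $|y-x'-\zeta'|\ge\rho$, such a term is at most $(\tau'/\tau_*)^N$ by (G4). Otherwise (3) gives
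$$(v+\tau)A\preceq\Gamma\preceq\vartheta^5(v+\tau)A.$$
Because the deadline is $t$, we have $|\zeta'|\le\epsilon\sqrt{t-s'}\le\epsilon\sqrt{v+\tau}$. Hence (G1) and (G2) bound the term by $4g_{\tau'A}(y-x')$. Summing proves (4).

**Step 2: estimating $p_n(y)$ for $n\ge1$.** Draw $(v_i,z_i)$, $1\le i\le n$, independently from $\kappa^{-1}k\,dv\,\mathfrak m(dz)$. If $v_0:=\Delta-\sum_{i=1}^nv_i\le0$, set $\hat p_n=0$. Otherwise set
$$z_0=0,\quad s_0=s,\quad s_{i+1}=s_i+v_i,\quad\tau_{n+1}=0,\quad\tau_i=\vartheta^6(v_i+\tau_{i+1}).$$
Then $\tau_i\ge t-s_i$ and $\tau_0\le\vartheta^{6(n+1)}\Delta$.

Start from $y_0=x$. Let $q_i$ be the envelope of the step from $(s_i,y_i)$ with parameters $(v_i,z_i)$. For $0\le i<n$, draw $y_{i+1}$ from the density
$$\tilde q_i=q_i\Psi_{\tau_{i+1}}\Big/\int q_i\Psi_{\tau_{i+1}}.$$
This is an explicit mixture of eight Gaussians. With $y_{n+1}=y$, set
$$\hat p_n=\frac{\bar p(s,x;s_1,y_1)}{\prod_{i=0}^{n-1}\tilde q_i(y_{i+1})}\ \prod_{i=1}^n\frac{\kappa\,H_{z_i}(s_i,y_i;s_{i+1},y_{i+1})}{k(v_i,z_i)}.$$

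This is an importance sampling estimator of $p_n(y)$. By (4),
$$\frac{q_i(y_{i+1})}{\tilde q_i(y_{i+1})}\le\frac{8\Psi_{\tau_i}(y_i)}{\Psi_{\tau_{i+1}}(y_{i+1})}\quad(i<n),\qquad q_n(y)\le8\Psi_{\tau_n}(y_n).$$
Lemma 1 and telescoping therefore give
$$|\hat p_n|\le2\cdot8^{n+1}\kappa^n\,\Psi_{\tau_0}(x). \tag{5}$$

**Step 3: positivity.** Put $w=y-x$ and $g=g_{\Delta A}(w)$. We have
$$w^\top(\Delta A)^{-1}w\le MdR^2\le N/100.$$
Since $1-\Delta/\tau_0\le6(n+1)\epsilon$, it follows that $g_{\tau_0A}(w)\le e^{n+1}g$. Also $g\ge e^{-N/200}$, so
$$(\tau_0/\tau_*)^N\le e^{6(n+1)}3^{-N}\le e^{6(n+1)}g.$$
Substituting in (5),
$$2^n|\hat p_n|\le32e^6(16e^6\kappa)^ng\le g/10 .$$

Draw $n$ as in the statement and return $\hat p=\bar p(s,x;t,y)+2^n\hat p_n$. Its mean is $p(y)$.

The covariances of $\bar p(s,x;t,y)$ and of $g_{\Delta a(s,x)}(w)$ lie between $\vartheta^{-1}\Delta A$ and $\vartheta\Delta A$, the latter by (3). Both values are therefore within a factor $e^{1/100}$ of $g$. The required bounds follow. ∎

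### 2.5 The recursive sampler

Call $(s,t,D,\lambda)$ *admissible* if
$$s<t\le D\le s+\delta,\qquad|\lambda|^2(t-s)\le1,\qquad|\lambda|^2(D-s)\le2.$$
Define the tilted kernel
$$Q^{D,\lambda}_{s,t}(x,dy)=e^{\lambda\cdot(y-x)}P^D_{s,t}(x,dy).$$

Every retained jump satisfies $|\lambda\cdot hz|\le\sqrt2\,\epsilon\le\log2$. Consequently,
$$e^{-\lambda\cdot x}L_ue^{\lambda\cdot x}\le(\tfrac12+\eta)|\lambda|^2+|\lambda|\Big(B+\frac{\eta}{\epsilon\sqrt{D-u}}\Big).$$
By (2), the integral of the right side over $[s,t]$ is at most 1. Thus $Q$ has mass at most $e$, and $Q/8$ is a subprobability kernel. We construct a procedure that outputs a point with law $Q/8$ and otherwise fails.

Put $\Delta=t-s$, $\bar s=(s+t)/2$ and $w=y-x$. Let $\mathcal B_0=\{|w|_\infty\le R\sqrt\Delta\}$. Partition its complement into $\mathcal B_1,\dots,\mathcal B_{2d}$ according to the first offending coordinate and its sign. Let $\theta_j$ be the corresponding signed unit vector divided by $3\sqrt\Delta$. Then $\theta_j\cdot w\ge R/3$ on $\mathcal B_j$.

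The jumps present with deadline $D$ but absent with deadline $t$ lie in
$$E=\{(u,z):s<u<t,\ \epsilon\sqrt{t-u}<|z|\le r\wedge\epsilon\sqrt{D-u}\}.$$
Let $\mu(u)$ be the intensity of the part of $E$ after time $u$.

The set $E$ is contained in $E_*=\{0<t-u<|z|^2/\epsilon^2,\ |z|\le r\}$, which has intensity $\mu_*$. To sample a point of $E_*$, draw $z$ proportionally to $|z|^2\nu_r(dz)$ and then $u$ uniformly. By simulating a Poisson process on $E_*$, we can toss a coin with success probability $e^{-\mu(u)}$.

Let $J^\lambda_{u,z}$ be the kernel that moves $x'$ to $x'+h(u,x')z$ with weight $e^{\lambda\cdot h(u,x')z}$. Decompose by the last jump in $E$, using interlacing. If there is no such jump, split according to the sets $\mathcal B_j$, and use Chapman–Kolmogorov for $j\ge1$. This gives
$$\begin{aligned}Q^{D,\lambda}_{s,t}={}&e^{-\mu(s)}1_{\mathcal B_0}Q^{t,\lambda}_{s,t}
+e^{-\mu(s)}\sum_{j=1}^{2d}1_{\mathcal B_j}e^{-\theta_j\cdot w}\,Q^{t,\lambda+\theta_j}_{s,\bar s}Q^{t,\lambda+\theta_j}_{\bar s,t}\\
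&+\int_Ee^{-\mu(u)}\,Q^{D,\lambda}_{s,u}J^\lambda_{u,z}Q^{t,\lambda}_{u,t}\,du\,\nu(dz).\end{aligned}\tag{6}$$
All parameters on the right are admissible, since $|\lambda+\theta_j|^2\Delta\le16/9<2$.

**Procedure SAMPLE$(s,t,D,\lambda,x)$.** Choose one of the following branches with the stated probability. Fail if no branch is chosen, if a recursive call fails, or if the candidate $y$ is rejected.

1. *Probability $1/2$.* With $a=a(s,x)$, draw $y\sim\mathcal N(x+\Delta a\lambda,\Delta a)$. If $w\in\mathcal B_0$, generate $\hat p$ by Lemma 3 and accept with probability
$$\tfrac14\,e^{-\mu(s)}\,e^{\Delta\lambda^\top a\lambda/2}\,\hat p/g_{\Delta a}(w).$$
2. *Probability $1/8$.* Choose $j\in\{1,\dots,2d\}$ uniformly. Obtain $y$ by two successive recursive calls, on $[s,\bar s]$ and $[\bar s,t]$, both with deadline $t$ and tilt $\lambda+\theta_j$. If $w\in\mathcal B_j$, accept with probability $e^{-\mu(s)}e^{R/3-\theta_j\cdot w}$.
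3. *Probability $16\mu_*$.* Draw $(u,z)$ from $E_*$, and fail unless it lies in $E$. Obtain $x'$ from SAMPLE$(s,u,D,\lambda,x)$. Then obtain $y$ from SAMPLE$(u,t,t,\lambda,x'+h(u,x')z)$. Accept with probability $\frac12e^{-\mu(u)}e^{\lambda\cdot h(u,x')z}$.

In each branch, the factor $e^{-\mu}$ is implemented by the Poisson coin. The remaining factor is explicit and lies in $[0,1]$.

**Termination.** A call recurses with probability at most $1/4$, and then makes at most two calls. The recursion is dominated by a Galton–Watson tree with offspring mean $1/2$. Its expected cost is $O((d+m)^3)$, and the cost has an exponential moment, uniformly in the input.

**Correctness.** Suppose first that the recursive calls have the correct laws $Q/8$. The three branches then produce the three terms of (6), multiplied respectively by
$$\frac12\cdot\frac14=\frac18,\qquad\frac1{16d}\cdot\frac{e^{R/3}}{64}=\frac18,\qquad 16\cdot\frac1{64}\cdot\frac12=\frac18 .$$

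Now let $\beta\le2$ be the supremum, over admissible inputs, of the total variation norm of the difference between the actual output law and $Q/8$. All kernels involved are subprobability kernels. Replacing two recursive calls by correct ones therefore changes the law within a branch by at most $2\beta$. Hence $\beta\le\frac14\cdot2\beta$, so $\beta=0$.

### 2.6 Conclusion

Sample the jumps of size greater than $r$ on $[0,T]$. Their expected number is at most $T\eta/r^2$. Cut $[0,T]$ at these times, at the $t_i$, and at the multiples of $\delta/2$.

On each resulting interval $[s,t]$, take $D=t+\delta/2$. Since $\epsilon\sqrt{\delta/2}=r$, this deadline deletes no further jumps. Repeat SAMPLE$(s,t,D,0,x)$ until it succeeds, which takes 8 attempts on average. Apply the large jumps between intervals.

By interlacing, the output has the law of (1). The expected number of intervals is $O(\ell+T/r^2)$, so Wald's identity gives the cost bound. The number of large jumps is Poisson and the numbers of attempts are geometric, so the total cost has an exponential moment. ∎

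## 3. Proof of Theorem 2

We use two groups of standard facts.

**Flows** [Ku, §3]. Under (S1), with $K$ large enough, the solution is differentiable to any prescribed order in its starting point and in smooth parameters. Prescribed moments of its running supremum are bounded in terms of $d,m,K,M$ and the starting point. The corresponding bounds for its derivatives are uniform in the starting point. For smooth $f$ with bounded derivatives, $\mathbb Ef(X_1^{t,x})$ solves the backward Kolmogorov equation. If $\|\nabla_x(hz)\|\le1/2$ on the support of $\nu$, the inverse Jacobian obeys similar moment bounds.

**Polynomials** (Jackson, Markov and Nikolskii; see [DL], applied in each variable). On the unit cube, the tensor Chebyshev interpolant of degree $\ell$ approximates $F$ in $C^2$ to within $C\ell^{c-k}\|F\|_{C^k}$. Polynomials $w$ of degree $\ell$ satisfy $\|w\|_{C^2}\le C\ell^c\|w\|_{L^2}$. The exponent $c$ depends only on the dimension.

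Below, $k$ is a large integer and $K$ is large in terms of $k$. Constants $C$ depend only on $d,m,K,M$. **Exponents $c$ depend only on $d$ and $m$, and not on $k$.** By (S2), $X_1$ has a density $p$ that is bounded by $C$ and is $C$-Lipschitz.

**Lemma 4.** *For every $y$ and every integer $n\ge C$, one can compute deterministically, at cost $Cn^c$, a number $p_n(y)$ with $|p_n(y)-p(y)|\le Cn^{c-k}$.*

*Proof.* Put
$$f(x)=\prod_{j=1}^d\frac{\sin n(x_j-y_j)}{\pi(x_j-y_j)},$$
so that $|\partial^\beta f|\le n^{d+|\beta|}$. Let $X'$ solve (1) with the jumps larger than $n$ deleted, and let $L$ be its generator. Fourier inversion, (S2), and the bound $\nu(|z|>n)\le Mn^{-K}$ give
$$|p(y)-\mathbb Ef(X_1')|\le Cn^{d-K}. \tag{7}$$

The function $u(t,x)=\mathbb E[f(X_1')\mid X_t'=x]$ solves $(\partial_t+L)u=0$ and satisfies $|\partial_x^\beta u|\le Cn^{d+|\beta|}$. Differentiate the equation repeatedly, using Taylor's formula in the jump term. This gives
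$$|\partial_t^j\partial_x^\beta u|\le C(1+|x|)^{2j}n^{d+2j+|\beta|},\qquad j+|\beta|\le k. \tag{8}$$

Let $\Omega=[0,1]\times[-n,n]^d$ and $\Omega'=[0,1]\times[-n^3,n^3]^d$. Interpolate $b,\sigma,h$ on $\Omega$, and $f$ on $[-n,n]^d$, with degree $n^9$. The uniform errors are at most $Cn^{c-k}$. Write $\tilde f$ for the interpolant of $f$, and $\tilde L$ for the generator with the interpolated coefficients.

For $n\ge C$, a jump from $\Omega$ under either generator lands in $\Omega'$. Taylor's formula therefore gives, for every smooth $w$,
$$\sup_\Omega|Lw|\le Cn^c\|w\|_{C^2(\Omega')},\qquad \sup_\Omega|(L-\tilde L)w|\le Cn^{c-k}\|w\|_{C^2(\Omega')}. \tag{9}$$

Among polynomials $w(t,x)$ of degree at most $n^9$ in each variable, minimize
$$\mathcal J(w)=\|(\partial_t+\tilde L)w\|^2_{L^2(\Omega)}+\|w(1,\cdot)-\tilde f\|^2_{L^2([-n,n]^d)}+n^{-2k}\|w\|^2_{L^2(\Omega')}.$$
The function $\tilde Lw$ is a polynomial that can be computed from truncated moments of $\nu$. So $\mathcal J$ is an explicit, strictly convex quadratic function of $O(n^c)$ unknowns. Gaussian elimination finds its minimizer at cost $Cn^c$.

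After rescaling $\Omega'$ to the unit cube, (8) bounds the $C^k$ norm of $u$ by $Cn^{d+8k}$. Its interpolant $w^*$ of degree $n^9$ thus satisfies $\|w^*-u\|_{C^2(\Omega')}\le Cn^{c-k}$. By (9), $\mathcal J(w^*)\le Cn^{c-2k}$.

The minimizer $w$ obeys the same bound on $\mathcal J$. The polynomial inequalities and (9) then give
$$\|w\|_{C^2(\Omega')}\le Cn^c,\qquad \sup_\Omega|(\partial_t+L)w|+\sup_{[-n,n]^d}|w(1,\cdot)-f|\le Cn^{c-k}.$$

Apply Dynkin's formula to $w(t,X_t')$ up to time 1 or the exit from $[-n,n]^d$, whichever comes first. The exit has probability at most $Cn^{-k}$, and the stopped space-time process stays in $\Omega'$. Hence
$$|w(0,x_0)-\mathbb Ef(X_1')|\le Cn^{c-k}.$$
By (7), we may take $p_n(y)=w(0,x_0)$. ∎

*Proof of Theorem 2.* By the Lipschitz bound, $p\ge p(y)/2$ on a ball about $y$ of radius $p(y)/C\le1$. Thus
$$p(y)^{d+1}\le C\,\mathbb P(|X_1|\ge|y|-1).$$
The moment bounds now give $p\le C_1\omega$, where $\omega(y)=\prod_j[\pi(1+y_j^2)]^{-1}$ and $C_1$ depends only on the class.

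Draw $Y\sim\omega$, and draw $U$ uniformly from $[0,C_1\omega(Y)]$. Accepting $Y$ when $U<p(Y)$ is an exact rejection sampler with acceptance probability $1/C_1$.

To decide this inequality, let $e_n=Cn^{c-k}$ be the error bound of Lemma 4. Double $n$ until $|U-p_n(Y)|>e_n$. If stage $n$ does not decide, then $|U-p(Y)|\le2e_n$. This has probability at most
$$\int\min(\omega,4e_n)\le(4e_n)^{1/3}\int\omega^{2/3}\le Ce_n^{1/3}.$$

By Minkowski's inequality, the cost of one trial has $L^q$ norm at most $C\sum_{n\text{ dyadic}}n^c\,n^{(c-k)/(3q)}$. This is finite when $k$ is large in terms of $d,m,q$. The number of trials is geometric, so the total cost also has a bounded $q$-th moment. ∎

## 4. Proof of Theorem 3

### 4.1 A uniform smoothness estimate

**Lemma 5.** *Fix $k$. Assume $\sigma=0$, (P), and (S1) with $K$ large in terms of $k,d,m,\alpha$. Suppose that $\nu$ is supported in the unit ball, $\|h\|\le M$, $hh^\top\succeq M^{-1}I$, and $\|\nabla_x(hz)\|\le1/2$ for $|z|\le1$. Then*
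$$|\mathbb Ee^{i\xi\cdot X_1}|\le C(1+|\xi|)^{-k/8},$$
*where $C$ depends only on $d,m,\alpha,K,M$.*

*Proof.* We may assume that $|\xi|$ is large. Put
$$\beta=\alpha/8,\qquad\varrho=|\xi|^{-1-2\beta},\qquad\varsigma^2=|\xi|^{-2+3\beta},\qquad\theta=|\xi|^{1/2}\varsigma\le|\xi|^{-1/8}.$$
By (P), $V(\varrho)\ge M^{-2}|\xi|^{-2+4\beta}\ge k\varsigma^2$. Hence the measure
$$\nu'=\varsigma^2V(\varrho)^{-1}1_{|z|\le\varrho}\,\nu$$
satisfies $k\nu'\le\nu$. Write $Z=Z^0+\dots+Z^k$ as a sum of independent Lévy martingales, where $Z^1,\dots,Z^k$ have Lévy measure $\nu'$.

For $s\in[0,1]^k$, let $X(s)$ be the solution driven by $Z^0+\sum_js_jZ^j$. For $j\ge1$, the process $Z^j/\varsigma$ has jumps of size at most 1 and total variance 1 per unit time. Apply the flow estimates with parameters $\varsigma s_j$. They show that derivatives of $X_1(s)$ of order $l$ have norm $O(\varsigma^l)$ in each $L^p$ needed below.

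Let $J$ be the Jacobian flow of $X(0)$. Variation of constants gives
$$G_j:=\partial_{s_j}X_1(0)=J_1\int_0^1J_{u-}^{-1}\,h(u,X_{u-}(0))\,dZ_u^j.$$
Outside an event of probability $O(|\xi|^{-k})$, all the matrices $J_1J_u^{-1}$ and their inverses have norm at most $|\xi|^\beta$. When this holds, the function
$$\phi(u,z)=\xi\cdot J_1J_u^{-1}h(u,X_u(0))z$$
is bounded by 1 on the support of $\nu'$. By (P), it also satisfies $\int\phi^2d\nu'\ge M^{-2}|\xi|^\beta$. The Lévy–Khintchine formula gives
$$\big|\mathbb E[e^{i\xi\cdot G_j}\mid Z^0]\big|=\exp\Big(-\int_0^1\!\!\int(1-\cos\phi)\,d\nu'\,du\Big).$$
Since $1-\cos x\ge x^2/3$ for $|x|\le1$, we obtain
$$\mathbb E\big|\mathbb E[e^{i\xi\cdot G_j}\mid Z^0]\big|\le C|\xi|^{-k}. \tag{10}$$

Now set $\Phi(s)=\xi\cdot\big(X_1(s)-X_1(0)-\sum_js_jG_j\big)$. Its derivatives of order $l\ge1$ have $L^p$ norm at most $C|\xi|\varsigma^{\max(2,l)}\le C\theta^l$. By the chain rule and Hölder's inequality,
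$$\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}e^{i\Phi(1_S)}=\int_{[0,1]^k}\partial_1\cdots\partial_k\,e^{i\Phi(s)}\,ds$$
has $L^1$ norm at most $C\theta^k$.

Multiply this identity by $e^{i\xi\cdot(X_1(0)+\sum_jG_j)}$ and take expectations. The full set $S$ contributes $\mathbb Ee^{i\xi\cdot X_1}$. For any other $S$, choose $j\notin S$. The corresponding term depends on $Z^j$ only through $e^{i\xi\cdot G_j}$, so (10) bounds it. ∎

### 4.2 One interval at its natural scale

Put $\omega(\rho)=V(\rho)/\rho^2$. Then
$$\omega(\rho/2)\le4\omega(\rho),\qquad\omega(\theta\rho)\ge M^{-1}\theta^{-\alpha}\omega(\rho),\qquad M^{-2}\rho^{-\alpha}\le\omega(\rho)\le M\rho^{-2}.$$
For dyadic $\rho\le1$, summing over dyadic shells gives
$$\nu(|z|>\rho)\le M+4\sum_{j\ge1:\,2^j\rho\le1}\omega(2^j\rho)\le C_2\,\omega(\rho).$$

Let $\kappa=1/(10C_2)$, and let $t\le t_0$, where $t_0$ is a small constant depending only on the class. Starting from $\rho=1$, halve $\rho$ as long as $t\,\omega(\rho/2)\le\kappa$. This takes $O(\log(1/t))$ steps. The result $\rho=\rho(t)$ is nondecreasing in $t$ and satisfies
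$$\kappa/4<t\,\omega(\rho)\le\kappa,\qquad t\,\nu(|z|>\rho)\le\tfrac1{10},\qquad C^{-1}t^{1/\alpha}\le\rho\le C\sqrt t . \tag{11}$$

**Lemma 6.** *For $t\le t_0$, the solution at time $t$ with jumps larger than $\rho(t)$ deleted can be sampled exactly. The $q$-th moment of the cost is bounded uniformly in $t$ and in the starting point $x$.*

*Proof.* Put
$$F=t\Big(b-h\int_{\rho<|z|\le1}z\,\nu(dz)\Big).$$
By Cauchy–Schwarz and (11), $\|F\|_{C^K}\le C\sqrt t$. Let $\chi$ solve $\chi'=F(\chi)$ on $[0,1]$, with $\chi(0)=x$. Then $|\chi^{(j)}|\le Ct^{j/2}$ for $1\le j\le K$.

Fix an integer $l\ge2/\alpha$. Compute each $\chi(j/l)$, $1\le j\le l$, to accuracy $O(t^{(l+1)/2})$ by one step of an explicit Runge–Kutta method of order $l$. Let $\Gamma$ be the polynomial of degree at most $l$ through these values with $\Gamma(0)=x$. Comparing both $\Gamma$ and $\chi$ with the Taylor polynomial of $\chi$ gives
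$$\|\Gamma-\chi\|_{C^K}\le Ct^{(l+1)/2}\le C\rho .$$

The process $Y_u=(X_{tu}-\Gamma(u))/\rho$ solves an equation of the form (1) on $[0,1]$, started at 0. Its jump coefficient is $h(\Gamma(u)+\rho y)$. Its drift is
$$\frac{F(\Gamma+\rho y)-\Gamma'}{\rho}=\frac{F(\Gamma+\rho y)-F(\Gamma)}\rho+\frac{F(\Gamma)-F(\chi)+\chi'-\Gamma'}\rho .$$
These coefficients satisfy (S1) at order $K-1$, with a constant independent of $t$ and $x$.

The new Lévy measure is supported in the unit ball, and its truncated variance is $\theta\mapsto tV(\theta\rho)/\rho^2$. By (11), it satisfies (P) with a uniform constant. For small $t_0$, the spatial gradient of the jump coefficient is at most $C\rho\le1/2$.

Lemma 5 now gives (S2) uniformly, to any prescribed order if $K$ is large enough. Every query about $Y$ reduces to queries about the original equation. Theorem 2 therefore applies. ∎

### 4.3 The recursion

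Define JUMP$(t,\bar\rho,x)$, for $\bar\rho\ge\rho(t)$, as follows. Its target is the solution at time $t$, started at $x$, with jumps larger than $\bar\rho$ deleted.

1. Sample the jumps in $(0,t)$ with $\rho(t)<|z|\le\bar\rho$. Their number $n$ is Poisson with mean at most $1/10$.
2. If $n=0$, use Lemma 6.
3. Otherwise call JUMP successively on the $n+1$ gaps, with cutoff $\rho(t)$, and apply the sampled jumps between the gaps.

The mean number of children is at most $\mathbb E[2n]\le1/5$. So the recursion terminates, and its size has an exponential moment.

Let $\beta$ be the largest total variation error over all inputs. Interlacing gives $\beta\le\beta/5$, so the procedure is exact.

It remains to account for computing $\rho$ on very short gaps. Given $n\ge1$, each gap length $t'$ satisfies $t'/t\sim\mathrm{Beta}(1,n)$, and hence $\mathbb E[(t'/t)^{-1/2}\mid n]\le2n$. Since $\mathbb E[2n(n+1)]<1/2$, we get
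$$\mathbb E\sum_{\text{all calls}}(t')^{-1/2}\le2t^{-1/2}.$$
The largest value of $\log(1/t')$ in the tree therefore has moments of every order.

The tree is independent of the randomness used at its leaves. By Lemma 6, the total cost has a bounded $q$-th moment. Finally, split $[0,1]$ into $\lceil1/t_0\rceil$ equal intervals and use $\bar\rho=\infty$ on each. ∎

## 5. Proof of Theorem 4

Let $S$ be a Borel null set, and let $I_n=(1-2^{-n},1-2^{-n-1})$. Let $\varepsilon_n$ be the probability that the algorithm, run on the unperturbed equation, queries the drift at a time in $I_n$. It makes finitely many queries and the $I_n$ are disjoint, so $\varepsilon_n\to0$.

Choose a nonnegative $\phi_n\in C_c^\infty(I_n)$ with integral 1. For small $v\in\mathbb R^d$, let $X^v$ be the solution with drift $b+v\phi_n(t)$. Run the algorithm on both equations with the same randomness. The outputs agree unless the unperturbed run queries a time in $I_n$. Hence
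$$\mathbb P(X_1\in S)\le\mathbb P(X_1^v\in S)+\varepsilon_n. \tag{12}$$

The map $v\mapsto X_1^v$ has a $C^1$ version. Its derivative $D_n$ at $0$ is the terminal value of a linear equation that starts from zero at time $1-2^{-n}$ and has forcing term $\phi_n(t)I\,dt$. Itô's isometry and Gronwall's inequality give $\mathbb E\|D_n-I\|^2\le C2^{-n}$.

When $D_n$ is invertible, $v\mapsto X_1^v$ is a diffeomorphism near $0$. The preimage of $S$ is then null near $0$. Average (12) over $v$ in a ball centred at $0$, and let the radius tend to zero. Fubini's theorem and dominated convergence give
$$\mathbb P(X_1\in S)\le\mathbb P(\det D_n=0)+\varepsilon_n .$$
The right side tends to zero as $n\to\infty$. So $X_1$ has a density. ∎
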